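\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lema}{Lemma}[section]
\newtheorem{theo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lema]{Remark}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathbb H}

\title[A polynomial bound for Abel equations]{A polynomial bound for the number of limit cycles of Abel equations with bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An upper bound is proved for the number of limit cycles of the Abel equation $x'=A(t)x^3+B(t)x^2$, where $A,B$ are trigonometric polynomials of any degree $n$ and $A$ has two simple zeros in a period. The bound is $e^{K^q}n^q$, where $q$ is an absolute constant and $K$ measures the size of the coefficients and the simplicity of the zeros of $A$. It counts all limit cycles, including those close to infinity, and it does not deteriorate near centers. The same bound holds for any number of zeros of $A$ when the critical values of $\int A$ are separated and $B$ is below a threshold independent of $n$.
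\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the Abel equation
\begin{equation}\label{eq:Abel}
x'=A(t)x^3+B(t)x^2,
\end{equation}
where $A,B$ are real trigonometric polynomials of degree at most $n\ge1$. A solution is closed if $x(2\pi)=x(0)$, and it is a limit cycle if it is isolated among closed solutions. Its multiplicity is that of the corresponding zero of the displacement function. The Smale--Pugh problem asks for a bound on the number of limit cycles in terms of $n$. For Hilbert's sixteenth problem, of which this is a model, Smale~\cite{S} asked for a bound $n^q$ with a universal exponent~$q$.

Lins Neto~\cite{LN} showed that the number of limit cycles grows at least linearly with $n$; see also~\cite{HTV}. There are at most three when $A$, $B$ or a linear combination of them has constant sign \cite{Pl,GL,AGG}. The next case is that of a coefficient $A$ with two zeros. Bravo, Fern\'andez and Ojeda~\cite{BFO} obtained for it a criterion on the stability of singular cycles, and deduced the sharp bound in part of the family $n=1$. Yu, Huang and Liu~\cite{YHL} then proved that the maximum for $n=1$ is three.

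Much less is known for arbitrary $n$. A bound depending only on the degree has been announced for all planar polynomial vector fields~\cite{OAI}, but it is not effective and gives no rate of growth. The bound of Ilyashenko~\cite{I} is explicit in the size of the coefficients, as is its analogue for Li\'enard equations~\cite{IP}, but it requires the leading coefficient to be $1$. When $A$ changes sign, limit cycles can approach a polycycle at infinity, and the equation can be arbitrarily close to a center. For polynomial coefficients, Batenkov and Binyamini~\cite{BB} bound the number of cycles near $x=0$ when $A$ is small and $B$ is generic.

Here we obtain a global bound of the form proposed by Smale, with a constant that depends on the size of the coefficients. Let $Z$ be the set of real zeros of $A$, assumed nonempty, and let $K\ge2$. We impose that, for all real $t$,
\begin{equation}\tag{$H_K$}\label{HK}
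|A''(t)|\le K,\qquad |B(t)|+|B'(t)|\le K,\qquad |A(t)|\ge \dist(t,Z)/K.
\end{equation}
This holds for some $K$ whenever the zeros of $A$ are simple.

\begin{theo}\label{theo:two}
There is an absolute constant $q$ with the following property. If \eqref{HK} holds and $A$ has exactly two zeros in $[0,2\pi)$, then \eqref{eq:Abel} has at most
\[
e^{K^q}\,n^q
\]
nonzero limit cycles, counted with multiplicity.
\end{theo}

Nothing is assumed about the zeros of $B$, about the closed solutions, or about the distance to the set of centers. The restriction on the number of zeros of $A$ can be exchanged for a smallness condition on $B$ that does not depend on the degree.

\begin{theo}\label{theo:many}
There is an absolute constant $q$ such that the same bound holds if \eqref{HK} is satisfied, $|B|\le K^{-q}$, and $\bigl|\int_z^{z'}A\bigr|\ge 1/K$ for all $z,z'\in Z$ with $z<z'<z+2\pi$.
\end{theo}

\begin{rema}
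To our knowledge, these are the first global bounds of polynomial growth in $n$ for classes of Abel equations in which both coefficients change sign and the number of cycles is unbounded. They do not give a bound independent of $K$, and we make no attempt to optimize $q$. Section~\ref{sec:ex} shows that the growth is at least linear already for $K=2$.
\end{rema}

The proof uses the variable $y=1/x$. Then $y+\int B$ satisfies the chordal Loewner equation (see \cite{La}), and in a suitable coordinate the displacement function is a Cauchy transform. Its density changes sign where two analytic arcs, issuing from a saddle at infinity, cross each other. Counting cycles near a saddle loop through such crossings is Gavrilov's nonlinear version of the Petrov trick~\cite{Ga}. We show that many cycles force the two arcs to be exponentially close. The saddle then almost satisfies Cherkas' center condition~\cite{Ch}, and this approximate symmetry propagates to the whole period. For the propagation we use growth estimates for functions of bounded valency, in the spirit of~\cite{RY}.

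Throughout, $C,c$ denote positive absolute constants and $P$ denotes a quantity of the form $e^{K^C}n^C$. All three may change from one occurrence to the next. We write $\HH$ for the upper half-plane, $\|f\|_\rho=\max_{|z|\le\rho}|f(z)|$, and
\[
\cA(t)=\int_0^tA,\qquad \cB(t)=\int_0^tB .
\]

\section{A Criterion for Counting Zeros}

We begin with the statement that will turn information near the saddle into a bound on all closed solutions.

\begin{prop}\label{prop:count}
Let $R\ge1$ and $-R<\beta\le R$, let $m$ be a bounded real function, and let
\[
F(\zeta)=c_*+\int_{-R}^{\beta}\frac{m(u)\,du}{u-\zeta},\qquad c_*\in\mathbb R .
\]
Assume that
\begin{enumerate}
\item $|F(\zeta)|\le\varepsilon\,(1+R/|\im\zeta|)^{\mu}$ for an even integer $\mu\ge2$;
\item $m$ changes sign at most $\ell$ times in $[u_0,\beta]$, where $-R\le u_0<u_1\le\beta$ and $\omega:=u_1-u_0\le1$.
\end{enumerate}
Put $k=\ell+2\mu+2$. If $F$ has at least $N\ge2k$ zeros in $(\beta,\infty)$, counted with multiplicity, then
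\begin{equation}\label{eq:mean}
\Bigl|\int_{-R}^\beta m\Bigr|\le\varepsilon\,(CR/\omega)^{Ck}e^{-cN\omega^2/R^2},
\end{equation}
and, for every interval $J\subset[u_1,\beta]$ of length $|J|\le1$,
\begin{equation}\label{eq:inf}
\operatorname*{ess\,inf}_J|m|\le\varepsilon\,\bigl(CR/(\omega|J|)\bigr)^{Ck}e^{-cN\omega/R}.
\end{equation}
\end{prop}

\begin{proof}
We may suppose that there are exactly $\ell$ changes of sign. Let $Q$ be the monic polynomial of degree $\ell$ vanishing at them, so that $Qm$ has constant sign on $[u_0,\beta]$. Let $\mathcal C$ be the circle with center $-2R$ through $u_0$, and let $u_0'$ be its other real point. If $\zeta_1,\dots,\zeta_N$ are the zeros, set
\[
S(\zeta)=Q(\zeta)(\zeta-u_0)^\mu(\zeta-u_0')^\mu,\qquad
W(\zeta)=\frac{(\zeta+2R)^{N-k}}{\prod_j(\zeta_j-\zeta)} .
\]
The function $\Phi=FSW$ is holomorphic off $[-R,\beta]$ and is $O(\zeta^{-2})$ at infinity. By Liouville's theorem, it is the Cauchy transform of $SWm$. Write $\Phi=\Phi_1+\Phi_2$, where the two terms come from $[-R,u_0]$ and $[u_0,\beta]$. As $S(u_0)=0$, the functions $\Phi_1$ and $\Phi_2$ are continuous up to $\mathcal C$ from outside and from inside, respectively. Hence, for $\zeta$ outside $\mathcal C$,
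\[
\Phi_1(\zeta)=\frac1{2\pi i}\oint_{\mathcal C}\frac{\Phi(\xi)\,d\xi}{\zeta-\xi},
\qquad\text{and so}\qquad
\int_{u_0}^\beta SWm=\frac1{2\pi i}\oint_{\mathcal C}\Phi .
\]
On $\mathcal C$ we have $|W|\le W(u_0)$ and $|(\zeta-u_0)(\zeta-u_0')|\le6R|\im\zeta|$. Thus $|\Phi|\le\varepsilon(CR)^kW(u_0)$ there. Since $SWm$ has constant sign on $[u_0,\beta]$,
\begin{equation}\label{eq:mass}
\int_{u_0}^\beta|SWm|\le\varepsilon(CR)^{k+1}W(u_0).
\end{equation}

Let $\Delta$ be the disc $|\zeta-u_1-i\omega/2|\le\omega/4$. For $\zeta\in\Delta\cup[u_1,\beta]$ we have $|\zeta_j-\zeta|\le\zeta_j-u_0$ and $|\zeta+2R|\ge u_0+2R+3\omega/4$. Consequently
\[
|W(\zeta)|\ge e^{cN\omega/R}\,W(u_0).
\]
Now \eqref{eq:inf} follows from \eqref{eq:mass}, because $|S|\ge\omega^\mu|Q|$ on $J$ and $\int_J|Q|\ge(|J|/4)^{\ell+1}$.

The disc $\Delta$ is at distance at least $\omega/4$ from $\mathcal C$ and from the real axis. The formula for $\Phi_1$ and \eqref{eq:mass} therefore give $|F|\le\varepsilon(CR/\omega)^{Ck}e^{-cN\omega/R}$ on $\Delta$. In the half-plane $\im\zeta>\omega/8$ we have $|F|\le\varepsilon(CR/\omega)^\mu$, and $\Delta$ has harmonic measure at least $c\omega/R$ from the points of the disc $|\zeta-4iR|\le R$. By the two-constants theorem, $|F|$ is bounded on this disc by the right-hand side of \eqref{eq:mean}. Finally, $(1-4R^2/\zeta^2)^\mu F$ is holomorphic for $2R<|\zeta|\le\infty$, is bounded there by $C^\mu\varepsilon$, and its coefficient of $1/\zeta$ is $-\int m$. A second application of the two-constants theorem proves \eqref{eq:mean}.
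\end{proof}

The next lemma is the main place where the degree enters.

\begin{lema}\label{lema:growth}
There is an integer $p\le Cn^C$ with the following property. Let $\theta>0$, and let $z\mapsto(t(z),\tau(z))$ be an injective holomorphic map of the disc $|z|<\rho$ into $\{|t|,|\tau|\le8\}$ such that $\cA(\tau)=\theta\cA(t)$. Then $f=\cB(t)-\cB(\tau)$ satisfies
\[
\|f\|_{\rho/2}\le(C\rho/\rho')^p\,\|f\|_{\rho'},\qquad 0<\rho'\le\rho/2 .
\]
\end{lema}

\begin{proof}
Assume that $f$ is not constant. For all but countably many $a\in\mathbb C$, the roots of $f=a$ give nondegenerate solutions of
\[
\cA(\tau)=\theta\cA(t),\qquad \cB(t)-\cB(\tau)=a .
\]
These are four real equations, polynomial of degree $O(n)$ in the real and imaginary parts of $t,\tau$, the sines and cosines of the real parts, and the exponentials of plus or minus the imaginary parts. When the numbers of variables and of such auxiliary functions are fixed, and the arguments of the sines and cosines are bounded, Khovanskii's theorem \cite[\S1.4]{Kh} bounds the number of nondegenerate solutions by a polynomial in the degree. So $f$ takes these values at most $p\le Cn^C$ times, and by Rouch\'e's theorem the same is true of every value.

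A $p$-valent function $\sum a_jz^j$ in the unit disc is bounded on $|z|\le1/2$ by $C^p\max_{j\le p}|a_j|$; see \cite[Theorem~2.3]{Ha}. Cauchy's inequalities finish the proof.
\end{proof}

We fix this $p$, and take it larger than a suitable absolute constant.

\section{Reduction to a Saddle Loop}

The change $x\to-x$ only changes the sign of $B$, so it is enough to count positive closed solutions. With $y=1/x$, equation \eqref{eq:Abel} becomes
\begin{equation}\label{eq:y}
y'=-A(t)/y-B(t).
\end{equation}
We keep $t$ real, allow $y$ to be complex, and denote by $y(t,w)$ the solution with $y(0)=w$. Any two solutions satisfy
\begin{equation}\label{eq:ids}
(\im y)'=\frac{A\im y}{|y|^2},\qquad (y-\tilde y)'=\frac{A\,(y-\tilde y)}{y\tilde y},\qquad (y^2)'=-2A-2By .
\end{equation}
Since $|y'|\le K^C$ when $|y|\ge1$, there is $R=K^C$ such that $|y(t)-y(t')|\le R$ whenever $|t-t'|\le2\pi$. A solution can be continued until it tends to $0$.

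By \eqref{HK}, the zeros of $A$ are at least $2/K^2$ apart. We shall place the origin at a zero where $A'<0$, which is a saddle of $\dot t=y$, $\dot y=-A-By$. We rescale $x$ so that $A'(0)=-1$; this replaces $K$ by a power of $K$.

In the strip $|\im t|\le1/n$, a trigonometric polynomial of degree at most $n$ is bounded by $e$ times its maximum on the real line. Hence, for $|t|\le K^{-C}$ in this strip, $s^2=-2\cA(t)$ defines a holomorphic coordinate with $ds/dt=1+O(K^C|t|)$. Let $t(s)$ be its inverse, and put
\[
b(s)=B(t(s))\,t'(s)=B(0)+O(K^C|s|),\qquad b_+(s)=b(s),\qquad b_-(s)=-b(-s).
\]
At the times $t(\pm s)$, $s\ge0$, equation \eqref{eq:y} reads
\begin{equation}\label{eq:loc}
y\,\frac{dy}{ds}=s-b_\pm(s)\,y .
\end{equation}
Let $c_0$ be a small absolute constant, whose size is dictated by Section~\ref{sec:saddle}. If $|B(0)|\le c_0$, then $|b_\pm|\le2c_0$ for $0\le s\le s_0=K^{-C}$. Integrating \eqref{eq:loc} gives first $|y|\le2(|w|^2+s^2)^{1/2}$, and then
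\begin{equation}\label{eq:E}
|y^2-w^2-s^2|\le8c_0\,(|w|^2+s^2),\qquad 0\le s\le s_0,
\end{equation}
as long as the solution exists.

Given zeros $t_-<0<t_+=t_-+2\pi$ of $A$, write $I_+=[0,t_+]$, $I_-=[t_-,0]$ and
\[
T_\pm=-\cA(t_\pm),\qquad U_\pm=-\cA/T_\pm\ \text{ on }I_\pm,\qquad G_\pm(w)=y(t_\pm,w).
\]
Positive closed solutions correspond, with their multiplicities, to positive zeros of $G_+-G_-$. The essential case is the one in which, for some $\kappa=K^{-C}$, the following conditions hold.

\begin{itemize}
\item[$(L_1)$] $|B(0)|\le c_0$ and $T_\pm\ge\kappa$. The values of $U_+$ and $U_-$ at the zeros of $A$ interior to $I_+$ and $I_-$ lie in $[\kappa,1-\kappa]$ and are at least $\kappa$ apart.
\item[$(L_2)$] For every $\tilde w>0$, the solution $\tilde y=y(\cdot,\tilde w)$ is defined on $[t_-,t_+]$. If $t_0\in I_\pm$, $|t_0|\le\kappa$ and $|y(t_0)-\tilde y(t_0)|\le\min(\tilde y(t_0)/10,\kappa)$, then the solution $y$ can be continued from $t_0$ to $t_\pm$.
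\end{itemize}

\begin{prop}\label{prop:red}
Under the hypotheses of either Theorem~\ref{theo:two} or Theorem~\ref{theo:many}, there are at most $e^{K^C}$ positive closed solutions, or else the origin and $t_\pm$ can be chosen so that $(L_1)$ and $(L_2)$ hold.
\end{prop}

\begin{proof}
\emph{The case of two zeros.} Here $A\le0$ on $I_+$ and $A\ge0$ on $I_-$. Put $d=\dist(t,Z)$. As $t$ moves away from $0$, a positive solution grows at a rate of at least $d/(Ky)-K$. Therefore, for all $w>0$,
\begin{equation}\label{eq:barrier}
y(t,w)\ge d/(2K^2),\qquad |y'(t,w)|\le K^C,\qquad t_-<t<t_+ .
\end{equation}
So $G_\pm(w)\ge0$ exists as a limit, and it is continuous and nondecreasing in $w$. Let $\beta_\pm=G_\pm(0^+)$ and $\beta=\max(\beta_+,\beta_-)$.

If $B(t_+)\le0$, then $y'\ge d/(Ky)-Kd$ on the right half of $I_+$, so $y$ does not decrease there while $y\le K^{-2}$. If $B(t_+)\ge0$, the same holds backwards on the left half of $I_-$. Thus $\beta\ge2\kappa_0$ for some $\kappa_0=K^{-C}$. On any side where $\beta_\pm\ge\kappa_0$, \eqref{eq:barrier} yields
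\begin{equation}\label{eq:low}
y(t,w)\ge K^{-C}\bigl(\min(w,1)+|t|\bigr),\qquad t\in I_\pm .
\end{equation}
As $G_\pm'=\exp\bigl(-\int_{I_\pm}|A|/y^2\bigr)$, on such a side
\begin{equation}\label{eq:holder}
G_\pm(w)-\beta_\pm\ge e^{-K^C}w^{K^C},\qquad 0<w\le1 .
\end{equation}

Let $f_\pm(z)$ be the value at $0$ of the solution with $y(t_\pm)=z$. By \eqref{eq:ids}, $|\im y|$ increases as $t$ moves towards $0$. Hence $f_\pm$ is holomorphic off $[-R,\beta_\pm]$, with $|f_\pm-z|\le R$. On $(\beta_\pm,\infty)$ we have $f_\pm>0$ and $f_\pm'\ge1$. Positive closed solutions are the zeros of $f_+-f_-$ in $(\beta,\infty)$. We apply Jensen's inequality in the complement of $[-R,\beta]$ in the Riemann sphere, where $|f_+-f_-|\le2R$. It shows that there are at most $e^{K^C}$ zeros, provided that for some $h=e^{-K^C}$:
\begin{itemize}
\item[$(*)$] there is at most one zero in $(\beta,\beta+2h]$, and $|f_+-f_-|\ge e^{-K^C}$ at one of the points $\beta+h$, $\beta+2h$.
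\end{itemize}
We distinguish three cases.

\begin{itemize}
\item One of $\beta_\pm$, say $\beta_-$, is less than $\kappa_0$. On $(\beta,\beta+2h]$ we have $f_-\ge\kappa_0$, while $f_+\le\kappa_0/2$ by \eqref{eq:holder} if $h$ is small enough. So $(*)$ holds.

\item $\beta_\pm\ge\kappa_0$ and $|B(0)|>c_0$. From $(\log(y\,y_w))'=-B/y$ and \eqref{eq:low}, integrating along the two solutions with $y(t_\pm)=z$, we get
\[
\log\frac{f_+f_+'}{f_-f_-'}=\int_{I_+\cup I_-}\frac{B}{y}\,dt=B(0)\int_{I_+\cup I_-}\frac{dt}{y}+O(K^C).
\]
By \eqref{eq:barrier}, the last integral is at least $K^{-C}\log(1/\min f_\pm)-K^C$. By \eqref{eq:holder}, we can therefore choose $h$ so that the left-hand side has modulus at least $1$ on $(\beta,\beta+2h]$. There $|(f_+^2-f_-^2)'|\ge\max f_\pm f_\pm'\ge z-\beta$, and $(*)$ follows.

\item $\beta_\pm\ge\kappa_0$ and $|B(0)|\le c_0$. Then $(L_1)$ is clear. For $\kappa$ small enough, \eqref{eq:E} and \eqref{eq:low} give $\tilde y\ge\min(\tilde y(t_0)/2,2\kappa)$ between $t_0$ and $t_\pm$. While $|y-\tilde y|\le\tilde y/2$ we have $\re(1/y)>0$, so by \eqref{eq:ids} the distance $|y-\tilde y|$ does not increase as $t$ moves towards $t_\pm$. This proves $(L_2)$.
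\end{itemize}

\emph{The case of Theorem~\ref{theo:many}.} Let $a=\int_0^{2\pi}A$, and let $C_1$ be a large absolute constant. We take $q$ large compared with $C_1$.

Suppose that $|a|>K^{-C_1}$. A closed solution satisfies $a=-\int_0^{2\pi} By$, so $|y(0)|\ge4R$. The function $y(2\pi,w)-w$ is holomorphic and bounded by $R$ for $2R<|w|\le\infty$, and its coefficient of $1/w$ is $-a$. Jensen's inequality gives at most $C\log K$ closed solutions.

Suppose that $|a|\le K^{-C_1}$. Choose $t_-$ to minimize a primitive of $A$ among the zeros in one period. Take as origin the zero in $(t_-,t_+)$ at which this primitive is largest. As $|T_+-T_-|=|a|$, the separation of the critical values gives $(L_1)$. For $(L_2)$, take $v>0$, $|y(t_0)-v|\le v/10$, and put $Y(t)^2=v^2+2\cA(t_0)-2\cA(t)$. For $t$ between $t_0$ and $t_\pm$, and $t'$ between $t_0$ and $t$, we have
\[
Y(t)\ge v,\qquad |t-t_0|\le K^CY(t),\qquad Y(t')\le K^CY(t).
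\]
As long as $|y^2-Y^2|\le Y^2/2$, the last identity in \eqref{eq:ids} thus gives $|y^2-Y^2|\le(1/4+K^{C-q})Y^2$. So this inequality persists and $y$ stays away from $0$. Taking $v=\tilde w$, $t_0=0$, and then $v=\tilde y(t_0)$, we obtain $(L_2)$.
\end{proof}

From now on we assume $(L_1)$ and $(L_2)$.

\section{The Displacement Function in the Complex Domain}

Let $D$ be the unbounded component of the set of $w\in\HH$ for which $y(t,w)$ is defined on $[t_-,t_+]$. It contains $\HH\cap\{|w|>R\}$. It is simply connected: inside a Jordan curve in $D$, the harmonic function $\im y(t,\cdot)$ is bounded below by its minimum on the curve, so none of these solutions can tend to $0$.

Let $\psi\colon D\to\HH$ be the conformal map with $\psi(w)=w+O(1/w)$. It satisfies $|\psi(w)-w|\le3R$; see \cite[Section~3.4]{La}. For fixed $t$, the map $\zeta\mapsto y(t,\psi^{-1}(\zeta))$ sends $\HH$ into itself and differs from the identity by at most $4R$. By the minimum principle,
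\begin{equation}\label{eq:pick}
\im\zeta\le\im y(t,w)\le\im\zeta+4R,\qquad \zeta=\psi(w).
\end{equation}

By $(L_2)$ with $t_0=0$, for each $w>0$ the map $\psi$ extends by reflection to a univalent function on the disc with center $w$ and radius $\min(w/10,\kappa)$. It maps $(0,\infty)$ onto an interval $(\beta,\infty)$; this redefines $\beta$. Koebe's distortion theorem gives $|\psi''/\psi'|\le4/\min(w/10,\kappa)$. Since $\psi'(w)\ge1/2$ for $w\ge CR$, we obtain
\begin{equation}\label{eq:koebe}
\psi'(w)\ge e^{-K^C}w^{40},\qquad 0<w\le1 .
\end{equation}

Define $F=(G_+-G_-)\circ\psi^{-1}$. This function is bounded, holomorphic at infinity, and real on $(\beta,\infty)$ and $(-\infty,-4R)$. Hence
\[
F(\zeta)=c_*+\int_{-4R}^\beta\frac{m(u)\,du}{u-\zeta},\qquad m(u)=\frac1\pi\im F(u+i0).
\]
The zeros of $F$ in $(\beta,\infty)$ are the positive closed solutions. From the expansion $G_\pm(w)=w-\cB(t_\pm)+T_\pm/w+O(w^{-2})$ we get
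\begin{equation}\label{eq:intm}
\int m=T_--T_+ .
\end{equation}

To estimate $F$ we match the two intervals $I_\pm$. Consider the set of $(t,\tau)\in I_+\times I_-$ with $U_+(t)=U_-(\tau)$. By $(L_1)$, it is a compact one-dimensional manifold whose boundary consists of $(0,0)$ and $(t_+,t_-)$. Let $\Sigma$ be its component joining these points, and let $U$ be the common value of $U_\pm$ on $\Sigma$. The zeros of $A$ divide the rectangle into at most $K^C$ cells. So $\Sigma$ consists of at most $K^C$ pieces, on each of which $t$, $\tau$ and $U$ are monotone. Put
\[
\delta=\cB(t)-\cB(\tau),\qquad \cE=|T_+-T_-|+\max_\Sigma|\delta| .
\]
The number $\cE$ measures the distance to a center.

\begin{prop}\label{prop:upper}
There is an even integer $2\le\mu\le K^C$ such that
\[
|F(\zeta)|\le K^C\cE\,(1+4R/|\im\zeta|)^\mu .
\]
\end{prop}

\begin{proof}
Let $\zeta=\psi(w)\in\HH$. Along $\Sigma$ put $y_+=y(t,w)$, $y_-=y(\tau,w)$ and $X=y_+-y_-+\delta$. Then $X=0$ at the initial point, $X=F(\zeta)+\delta$ at the final point, and
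\[
dX=\Bigl(\frac{T_+(\delta-X)}{y_+y_-}+\frac{T_+-T_-}{y_-}\Bigr)dU .
\]
By \eqref{eq:ids}, $d\log\im y_\pm=-T_\pm\,dU/|y_\pm|^2$. By \eqref{eq:pick}, the integral of $T_\pm|dU|/|y_\pm|^2$ over each piece is therefore at most $\log(1+4R/\im\zeta)$. As $K^{-C}\le T_\pm\le K^C$, it follows that
\[
\int_\Sigma\frac{T_+\,|dU|}{|y_+y_-|}\le K^C\log(1+4R/\im\zeta).
\]
We conclude by Gronwall's inequality, since $|y_\pm|\ge\im\zeta$.
\end{proof}

Next we show that $\cE$ is controlled by $T_+-T_-$ and by data at the saddle. Let
\[
g=\tfrac12(b_+-b_-),\qquad r=K^{-C}n^{-1}p^{-5}.
\]
Thus $g$ is the even part of $b$. We choose the exponent in $r$ so that $b$ is holomorphic and $|b-b(0)|\le p^{-5}$ for $|s|\le64r$, and so that $400r\le\min(s_0,\kappa)$. Note that $r\ge1/P$.

\begin{prop}\label{prop:remez}
We have $\|g\|_{8r}\le C^p\|g\|_r$ and $\cE\le e^P\bigl(\|g\|_r+|T_+-T_-|\bigr)$.
\end{prop}

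\begin{proof}
The function $2\int_0^sg=\cB(t(s))-\cB(t(-s))$ satisfies the hypotheses of Lemma~\ref{lema:growth} with $\theta=1$. Together with Cauchy's inequality, this gives the first assertion.

Now let $\theta=T_-/T_+$, so that $\cA(\tau)=\theta\cA(t)$ on $\Sigma$. Near $(0,0)$, the curve $\Sigma$ is given by $t=t(s)$, $\tau=t(-\sqrt\theta\,s)$. There
\[
\delta=\int_{-\sqrt\theta s}^{s}b=2\int_0^sg+O(K^C|T_+-T_-|).
\]
Hence $|\delta|\le K^C(\|g\|_r+|T_+-T_-|)$ for complex $|s|\le K^{-C}r$.

A similar parametrization holds near $(t_+,t_-)$, using the Morse coordinate of $\cA$ at that zero. Away from the two ends, $(L_1)$ gives $\max(|A(t)|,|A(\tau)|)\ge K^{-C}$ on $\Sigma$, and the implicit function theorem applies. So, around each of its points, $\Sigma$ extends as a holomorphic graph over a disc of radius $K^{-C}/n$ in $t$ or in $\tau$, with derivative at most $K^C$.

As $\Sigma$ has length at most $K^C$, it is covered by a chain of at most $K^Cn$ of the corresponding discs of half radius. We can arrange that each of these contains, on the complex curve, a disc of radius $K^{-C}/n$ about the center of the next. By Lemma~\ref{lema:growth}, passing from the disc $|s|\le K^{-C}r$ to the first of them multiplies the bound for $|\delta|$ by at most $e^P$, and each further step multiplies it by at most $K^{Cp}$. The total factor is at most $e^P$.
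\end{proof}

\section{Behaviour Near the Saddle}\label{sec:saddle}

It remains to describe $m$ near $\beta$. We first determine which initial conditions near $0$ give solutions that vanish. Let $\lambda=\|b\|_{64r}\le2c_0$.

The solutions of \eqref{eq:loc} that vanish at $s=\sigma$ satisfy $y^2=s^2-\sigma^2+2\int_s^\sigma b_\pm y$. Substituting $s=\sigma\cos\alpha$ and $y=i\sigma\,\eta(\alpha)\sin\alpha$, we obtain
\begin{equation}\label{eq:eta}
\eta(\alpha)^2=1-\frac{2i}{\sin^2\alpha}\int_0^\alpha b_\pm(\sigma\cos\alpha')\,\eta(\alpha')\sin^2\alpha'\,d\alpha',
\qquad 0<\alpha\le\pi/2 .
\end{equation}
For complex $|\sigma|<64r$, the contraction principle gives a unique solution $\eta_\pm=1+O(\lambda)$ near $1$, holomorphic in $\sigma$. Put $\gamma_\pm(\sigma)=i\sigma\,\eta_\pm(\pi/2)$.

For real $\sigma>0$, the complex integral curve of \eqref{eq:loc} through $(\sigma,0)$ is $s=\sigma+y^2/(2\sigma)+\cdots$. Hence exactly one solution with values in $\HH$ tends to $0$ as $s$ increases to $\sigma$, and its initial condition is $\gamma_\pm(\sigma)$.

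Write $\gamma_\pm=X_\pm+iY_\pm$, with $X_\pm,Y_\pm$ holomorphic and real on the real axis. Since $\gamma_\pm'=i+O(\lambda)$ for $|\sigma|\le32r$, the function $\varphi_\pm=X_\pm\circ Y_\pm^{-1}$ is holomorphic on the disc of radius $16r$. The arc $\Gamma_\pm=\gamma_\pm((0,10r])$ lies on the graph $\re w=\varphi_\pm(\im w)$. It has slope $O(\lambda)\le1/10$ and curvature at most $C/r$. The signed horizontal distance between the two arcs is
\[
\nu(\sigma)=\varphi_+(Y_+(\sigma))-\varphi_-(Y_+(\sigma)).
\]

\begin{prop}\label{prop:nu}
If $g\equiv0$, then $\nu\equiv0$. Otherwise $\nu$ has at most $Cp$ zeros in $(0,4r)$, and $|\nu|\ge e^{-Cp}r\|g\|_r$ on a subinterval of $[r/2,r]$ of length $e^{-Cp}r$.
\end{prop}

\begin{proof}
Subtract the two equations \eqref{eq:eta}, and use
\[
b_+\eta_+-b_-\eta_-=2g\eta_++b_-(\eta_+-\eta_-).
\]
This gives first $|\eta_+-\eta_-|\le C\|g\|_{|\sigma|}$, and then
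\[
\gamma_+-\gamma_-=2\sigma\bigl(\cL g(\sigma)+O(\lambda\|g\|_{|\sigma|})\bigr),\qquad
\cL g(\sigma)=\int_0^{\pi/2}g(\sigma\cos\alpha)\sin^2\alpha\,d\alpha .
\]
Now $\nu=X_+-X_-+O(\lambda|Y_+-Y_-|)$, and $\cL g$ is real on the real axis. Therefore
\begin{equation}\label{eq:nu}
\nu(\sigma)=2\sigma\bigl(\cL g(\sigma)+O(\lambda\|g\|_{|\sigma|})\bigr),\qquad |\sigma|\le8r .
\end{equation}
This settles the case $g\equiv0$. We claim that otherwise $\|\nu\|_r\ge p^{-3}r\|g\|_r$.

If $|b(0)|>p^{-4}$, then $g=b(0)(1+O(1/p))$. So $|\cL g|\ge\|g\|_r/2$ on $|\sigma|\le r$, and the claim follows from \eqref{eq:nu} because $c_0$ is small.

If $|b(0)|\le p^{-4}$, then $\lambda\le2p^{-4}$. Write $g=\sum g_js^j$. By Proposition~\ref{prop:remez}, $|g_j|r^j\le C^p8^{-j}\|g\|_r$. Hence some $j\le Cp$ satisfies $|g_j|r^j\ge c\|g\|_r/p$. The operator $\cL$ multiplies $g_j$ by
\[
\int_0^{\pi/2}\cos^j\alpha\,\sin^2\alpha\,d\alpha\ge c\,(j+1)^{-3/2}.
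\]
Thus $\|\cL g\|_r\ge c\,p^{-5/2}\|g\|_r$, which dominates the error in \eqref{eq:nu}. The claim is proved.

Consequently $\|\nu\|_{8r}\le Cr\|g\|_{8r}\le e^{Cp}\|\nu\|_r$. Jensen's inequality bounds the number of zeros. The two-constants theorem gives $\max_{[r/2,r]}|\nu|\ge e^{-Cp}\|\nu\|_{8r}$, and Cauchy's inequality for $\nu'$ provides the subinterval.
\end{proof}

\begin{prop}\label{prop:density}
There are $u_0<u_1<\beta$ in $[-4R,\beta]$ with $1/P\le u_1-u_0\le1$ such that $m$ changes sign at most $Cp$ times in $[u_0,\beta]$. Moreover, $|m|\ge e^{-P}\|g\|_r$ on an interval $J\subset[u_1,\beta]$ with $e^{-P}\le|J|\le1$.
\end{prop}

\begin{proof}
Define
\[
V_\pm=\{w:\ 0<\im w<3r,\ \varphi_\pm(\im w)<\re w<3r\},\qquad V=V_+\cap V_- .
\]
Let $\Gamma$ be the left side of $V$, that is, the graph of $\max(\varphi_+,\varphi_-)$ over $(0,3r)$.

\medskip
{\em Claim 1.} $G_\pm$ is defined on $V_\pm$, and $\im G_\pm\to0$ at the points of $\Gamma_\pm$ on the left side of $V_\pm$.

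Let $w\in V_\pm$, so that $|w|\le5r$. If its solution vanished at some $\sigma\le s_0$, then \eqref{eq:E} would give $\sigma\le10r$. Thus $w=\gamma_\pm(\sigma)\in\Gamma_\pm$, which is false. So the solution reaches $s_1=200r$, where by \eqref{eq:E} it is within $s_1/100$ of $s_1$ or of $-s_1$. The first alternative holds, because $V_\pm\cup(0,3r)$ is connected. By $(L_2)$, with $\tilde w=r$, the flow from $s_1$ to the time $t_\pm$ is holomorphic near the closed disc $|y-s_1|\le s_1/100$. This proves the first assertion.

As $w\to\gamma_\pm(\sigma)$, the solution comes arbitrarily close to $0$ before $s=\sigma$. Since $\im y$ decreases with $s$, its value at $s_1$ tends to $0$, and so does $\im G_\pm(w)$.

\medskip
It follows that $V\subset D$ and $\Gamma\subset\partial D$. So $\psi$ extends from $V$ to a homeomorphism of $\Gamma$ onto an interval in $[-4R,\beta]$ with right endpoint $\beta$. At a point $w\in\Gamma$ with $\nu>0$, we have $\im G_+=0$ and $w\in V_-$, so that $\pi m(\psi(w))=-\im G_-(w)<0$. Where $\nu<0$ we have $\pi m(\psi(w))=\im G_+(w)>0$, and where $\nu=0$ we have $m=0$. By Proposition~\ref{prop:nu}, $m$ changes sign at most $Cp$ times on $\psi(\Gamma)$.

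\medskip
{\em Claim 2.} A subarc $\Gamma'\subset\Gamma$ of length $l$, at heights between $r/3$ and $5r/2$, satisfies $|\psi(\Gamma')|\ge(l/r)^C/P$.

By \eqref{eq:koebe}, Koebe's theorem and Harnack's inequality,
\begin{equation}\label{eq:center}
\im\psi(r+ir)\ge1/P .
\end{equation}
After scaling by $r$, the domain $V$ is Lipschitz with absolute constants. Let $w'$ be the point at distance $l/10$ to the right of the midpoint of $\Gamma'$. A Harnack chain gives $\im\psi(w')\ge(l/r)^C/P$. The harmonic measure of $\Gamma'$ from $w'$ is at least $c$ in $V$, hence also in $D$. Therefore $|\psi(\Gamma')|\ge c\im\psi(w')$.

\medskip
{\em Claim 3.} At the points $w\in\Gamma$ with height between $r/3$ and $3r/2$, we have $|m(\psi(w))|\ge|\nu|/P$.

Suppose that $\nu>0$; the other case is symmetric. The function $\im G_-$ is positive and harmonic in $V_-$. It is at least $1/P$ at $r+ir$, by \eqref{eq:pick} and \eqref{eq:center}. The distance from $w$ to $\Gamma_-$ lies between $\nu/2$ and $C\lambda r$. Since $\Gamma_-$ has curvature at most $C/r$, the domain $V_-$ contains a disc of radius $cr$ tangent to $\Gamma_-$ at the point nearest to $w$, and $w$ lies on the radius to that point. Harnack's inequality in this disc gives $\im G_-(w)\ge\nu/P$.

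\medskip
Let $u_1$ be the image under $\psi$ of the point of $\Gamma$ at height $2r$. By Claim~2, the subarc between the heights $2r$ and $5r/2$ has an image of length at least $1/P$, and we take $u_0$ in this image. If $g\not\equiv0$, take $J$ inside the image of the subarc corresponding to the interval of Proposition~\ref{prop:nu}, and apply Claims~2 and~3. If $g\equiv0$, the assertion about $J$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:two} and~\ref{theo:many}]
By Proposition~\ref{prop:red}, we may assume $(L_1)$ and $(L_2)$. If $\cE=0$, then $F\equiv0$ by Proposition~\ref{prop:upper}, and there are no positive limit cycles.

Let $\cE>0$, and suppose that there are at least $N$ positive closed solutions, counted with multiplicity. By Propositions~\ref{prop:upper} and~\ref{prop:density}, we can apply Proposition~\ref{prop:count} with $4R$ in place of $R$, $\varepsilon=K^C\cE$, $k\le P$ and $\omega\ge1/P$. Either $N<2k\le P$, or \eqref{eq:mean}, \eqref{eq:intm} and \eqref{eq:inf} give
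\[
|T_+-T_-|+\|g\|_r\le\cE\,e^{P-N/P}.
\]
In the latter case, Proposition~\ref{prop:remez} yields $\cE\le\cE\,e^{P-N/P}$, so that $N\le P^2$. The negative closed solutions are bounded in the same way. The total is at most $e^{K^q}n^q$ for a suitable absolute constant~$q$.
\end{proof}

\section{An Example and the Limits of the Method}\label{sec:ex}

Consider the family
\[
x'=(a_0-\sin t)\,x^3+B(t)\,x^2,\qquad |a_0|<1,
\]
with $B$ of degree $n$. For $n=1$ this is the equation studied in \cite{BFO,YHL}. Theorem~\ref{theo:two} applies to it for every $n$, with
\[
K=C\max\bigl(\|B\|_{C^1},\,(1-|a_0|)^{-1/2}\bigr).
\]

The dependence on $n$ cannot be removed, as the following standard perturbation argument shows. Take $a_0=0$ and $B=\epsilon\sum_{j=0}^nb_j\cos jt$. The change of $y^2/2$ over a period is
\[
-\epsilon\sum_{j=0}^nb_j\int_0^{2\pi}\cos jt\,\sqrt{w^2+2-2\cos t}\;dt+O(\epsilon^2).
\]
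The $j$th integral has exact order $w^{1-2j}$ at infinity. So the $b_j$ can be chosen to make the sum change sign $n$ times for $w>0$. For small $\epsilon$ we obtain $n$ positive limit cycles, and \eqref{HK} holds with $K=2$. Thus, for each fixed $K\ge2$, the maximal number of limit cycles in the class of Theorem~\ref{theo:two} lies between $n$ and $e^{K^q}n^q$.

Two restrictions separate these results from the full Smale--Pugh problem. First, when $B$ is large the flow contracts exponentially along slow curves, and our lower bound for the length of $\psi(\Gamma)$ becomes exponentially small. This is a source of the factor $e^{K^q}$, and the method does not remove it. Second, when $A$ has more than two zeros and $B$ is not small, the closed solutions may approach a polycycle with several saddles. The arcs issuing from different saddles would then have to be compared, and we have no analogue of Proposition~\ref{prop:nu} for them.

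\begin{thebibliography}{99}

\bibitem{AGG} M.J. \'Alvarez, A. Gasull, H. Giacomini, \emph{A new uniqueness criterion for the number of periodic orbits of Abel equations}, J. Differential Equations 234 (2007), 161--176.

\bibitem{BB} D. Batenkov, G. Binyamini, \emph{Uniform upper bounds for the cyclicity of the zero solution of the Abel differential equation}, arXiv:1504.02208.

\bibitem{BFO} J.L. Bravo, M. Fern\'andez, I. Ojeda, \emph{Stability of singular limit cycles for Abel equations revisited}, J. Differential Equations, doi:10.1016/j.jde.2023.10.003.

\bibitem{Ch} L.A. Cherkas, \emph{Conditions for a Li\'enard equation to have a center}, Differential Equations 12 (1976), 201--206.

\bibitem{GL} A. Gasull, J. Llibre, \emph{Limit cycles for a class of Abel equations}, SIAM J. Math. Anal. 21 (1990), 1235--1244.

\bibitem{Ga} L. Gavrilov, \emph{On the number of limit cycles which appear by perturbation of two-saddle cycles of planar vector fields}, arXiv:1106.0857.

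\bibitem{Ha} W.K. Hayman, \emph{Multivalent Functions}, 2nd ed., Cambridge University Press, 1994.

\bibitem{HTV} J. Huang, J. Torregrosa, J. Villadelprat, \emph{On the number of limit cycles in generalized Abel equations}, SIAM J. Appl. Dyn. Syst. 19 (2020), 2343--2370.

\bibitem{I} Yu. Ilyashenko, \emph{Hilbert-type numbers for Abel equations, growth and zeros of holomorphic functions}, Nonlinearity 13 (2000), 1337--1342.

\bibitem{IP} Yu. Ilyashenko, A. Panov, \emph{Some upper estimates of the number of limit cycles of planar vector fields with applications to Li\'enard equations}, Mosc. Math. J. 1 (2001), 583--599.

\bibitem{Kh} A.G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem{La} G.F. Lawler, \emph{Conformally Invariant Processes in the Plane}, Math. Surveys Monogr. 114, Amer. Math. Soc., 2005.

\bibitem{LN} A. Lins Neto, \emph{On the number of solutions of the equation $dx/dt=\sum_{j=0}^na_j(t)x^j$, $0\le t\le1$, for which $x(0)=x(1)$}, Invent. Math. 59 (1980), 67--76.

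\bibitem{OAI} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles}, preprint, September 2026, github.com/openai/math.

\bibitem{Pl} V.A. Pliss, \emph{Nonlocal Problems of the Theory of Oscillations}, Academic Press, 1966.

\bibitem{RY} N. Roytvarf, Y. Yomdin, \emph{Bernstein classes}, Ann. Inst. Fourier 47 (1997), 825--858.

\bibitem{S} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer 20 (1998), no.~2, 7--15.

\bibitem{YHL} X. Yu, J. Huang, C. Liu, \emph{Maximum number of limit cycles for Abel equation having coefficients with linear trigonometric functions}, arXiv:2309.00510.

\end{thebibliography}

\end{document}
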